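\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rec}{\mathrm{record}}
\newcommand{\lChild}{\overline{0}}
\newcommand{\rChild}{\overline{1}}
\newcommand{\bst}[1]{T\langle{#1}\rangle}

\title{A short proof for the height of record-biased trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    A record-biased tree is the binary search tree of a permutation of size $n$ drawn with probability proportional to $\theta^{\rec(\sigma)}$. Corsini showed that its height is asymptotic to $\max\{c^*\log n,\,\theta\log(1+n/\theta)\}$, in probability and in every $L^p$, however $\theta$ varies with $n$. We derive this theorem from one moment inequality, which holds for all $n$ and $\theta$. The proof is elementary and self-contained. In particular, Devroye's theorem on the uniform case $\theta=1$, which is an input to the original proof, is obtained along the way.
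\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For $n\geq1$, view a permutation $\sigma$ of $[n]=\{1,\ldots,n\}$ as the word $\sigma(1)\ldots\sigma(n)$. A value is a \textit{record} if no larger value precedes it, and $\rec(\sigma)$ denotes the number of records. Given $\theta\in[0,\infty)$, the \textit{record-biased distribution} of~\cite{ABNP} is the probability measure
\begin{align*}
    w_{n,\theta}(\sigma)\propto\theta^{\rec(\sigma)}\,.
\end{align*}
At $\theta=0$, all formulas are understood by continuity. Thus $w_{n,0}$ is uniform on the permutations with a single record, $\theta/(\theta+0)=1$, and $\theta\log(1+n/\theta)=0$.

Let $T_\infty$ be the set of finite words on $\{\lChild,\rChild\}$. We call these words \textit{nodes}: the node $u$ has left child $u\lChild$ and right child $u\rChild$, and its depth $|u|$ is its length. A \textit{tree} is a finite set $T\subset T_\infty$ closed under taking prefixes, and the \textit{height} of a non-empty tree is $h(T)=\max_{u\in T}|u|$. The \textit{binary search tree} $\bst{\sigma}$ of a word $\sigma$ of distinct integers is built recursively. The first value labels the root, and the subwords of smaller and of larger values produce the left and the right subtree. Write $T_{n,\theta}=\bst{\sigma}$ when $\sigma$ has law $w_{n,\theta}$.

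Let $c^*=4.311\ldots$ be the root of $c\log(2e/c)=1$ in $[2,\infty)$. We give a new proof of the main theorem of Corsini~\cite{Corsini}.

\begin{thm}[{\cite[Theorem~1.1]{Corsini}}]\label{thm:main}
    For every sequence $(\theta_n)$ in $[0,\infty)$,
    \begin{align*}
        \frac{h(T_{n,\theta_n})}{\max\big\{c^*\log n,\,\theta_n\log(1+n/\theta_n)\big\}}\longrightarrow1
    \end{align*}
    as $n\to\infty$, in probability and in $L^p$ for every $p>0$.
\end{thm}

For constant $\theta$, this says that $h(T_{n,\theta})/\log n\to\max\{c^*,\theta\}$. We also recover Corsini's stronger statement for diverging parameters. It involves the mean number of records,
\begin{align*}
    \mu=\mu(n,\theta)=\sum_{0\leq i<n}\frac{\theta}{\theta+i}\,.
\end{align*}

\begin{thm}[{\cite[Theorem~1.3]{Corsini}}]\label{thm:strong}
    If $\theta_n\to\infty$, then for all $\epsilon,\lambda>0$,
    \begin{align*}
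        \P\left(\left|\frac{h(T_{n,\theta_n})}{\mu(n,\theta_n)}-1\right|>\epsilon\right)=O\big(n^{-\lambda}\big)\,.
    \end{align*}
\end{thm}

\subsection{Overview of the proofs}

From now on, write $c=c^*$ and $z=c/2$. All we use about these numbers is that $4<c<5$ and that $z^c=e^{c-1}$, which is the equation defining $c^*$.

Let $\partial T$ be the set of nodes outside $T$ whose parent is in $T$; for the empty tree, $\partial T$ consists of the root. Define
\begin{align*}
    Z(T)=\sum_{v\in\partial T}z^{|v|}\qquad\text{and}\qquad g(T)=\log_zZ(T)\,.
\end{align*}
Let $R(T)$ be the number of nodes on the rightmost path of $T$, that is, the unique $k$ with $\rChild^k\in\partial T$. In $\bst{\sigma}$ this path is labelled by the records, so $R(\bst{\sigma})=\rec(\sigma)$. Since $h(T)+1$ is the largest depth in $\partial T$,
\begin{align}
    R(T)\leq h(T)+1\leq g(T)\,.\label{eq:sandwich}
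\end{align}
Finally, set
\begin{align*}
    \ell_n=\sum_{0\leq i<n}\frac{c}{1+i}\qquad\text{and}\qquad\nu=\nu(n,\theta)=\sum_{0\leq i<n}\max\left\{\frac{c}{1+i},\,\frac{\theta}{\theta+i}\right\}\,.
\end{align*}
Up to a bounded error, $\nu$ is the denominator in Theorem~\ref{thm:main} (Lemma~\ref{lem:nu}). Our main estimate compares $g(T_{n,\theta})$ to a Poisson variable of mean $\nu$.

\begin{prop}\label{prop:key}
    For all $n\geq1$, $\theta\in[0,\infty)$ and $s\in[1,2]$,
    \begin{align*}
        \E\Big[s^{g(T_{n,\theta})}\Big]\leq8\nu\,e^{(s-1)\nu}\,.
    \end{align*}
\end{prop}

The reason for this bound is that $s^g$ is a concave power of $Z$. It is therefore subadditive over the subtrees attached to the rightmost path, and each of these is controlled by the mean of $Z$ for a uniform permutation.

Taking $s$ near $1$ gives the upper bound in both theorems, and taking $s=2$ gives the integrability needed for $L^p$ convergence. For $\theta\geq c$, the rightmost path provides the matching lower bound. For $\theta<c$, we transfer the lower bound from $\theta=c$, using that $T_{n,c}$ is, up to reflections, the tree $T_{n,1}$ biased by $Z$.

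Section~\ref{sec:properties} proves Proposition~\ref{prop:key}, and Section~\ref{sec:height} deduces the theorems.

\subsection{Related work}

Record-biased permutations are due to Auger, Bouvel, Nicaud and Pivoteau~\cite{ABNP}. The first-order height of $T_{n,1}$ was found by Devroye~\cite{Devroye}, following Pittel~\cite{Pittel}, and was refined by Reed~\cite{Reed} and Drmota~\cite{Drmota}. There are analogous results for Mallows permutations~\cite{AC}, for permuton samples~\cite{CDF}, and for general split trees, on which see the recent paper~\cite{Zhang}.

The only earlier proof of Theorem~\ref{thm:main} that we know of is that of~\cite{Corsini}. From it we keep the decomposition along the rightmost path, the Chernoff bound on the number of records, and the comparison of an arbitrary path of $T_{n,1}$ with the rightmost one. Lemma~\ref{lem:records} is a variant of facts in~\cite{ABNP,Corsini}. The upper bound in~\cite{Corsini} dominates the sizes of the left subtrees by products of beta variables, proves a simultaneous tail bound for these sizes, and combines it with a tail bound for the height given the sizes. It then treats the regimes $\theta=0$, $0<\theta<c^*$, $\theta\geq c^*$ and $\theta_n\to\infty$ in turn, with a separate argument for uniform integrability. Proposition~\ref{prop:key} replaces all of these steps. The lower bound in~\cite{Corsini} quotes Devroye's theorem, whose proof in~\cite{Devroye} rests on the theory of branching random walks. Here its place is taken by Lemma~\ref{lem:uniform}.

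Our tools are borrowed from the study of additive martingales. Once normalized, $Z(T_{n,1})$ is the martingale of Jabbour-Hattab~\cite{Jabbour} at its critical parameter. Biasing a tree by such a martingale is the spine method of Lyons, Pemantle and Peres~\cite{LPP}, which Chauvin, Klein, Marckert and Rouault~\cite{CKMR} developed for binary search trees. Bounding a fractional moment along a spine by subadditivity and Jensen's inequality is a device of Hardy and Harris~\cite{HH}. Boosting a small probability with many independent subtrees is also standard. What we add is the application of these ideas to record-biased trees, with the critical $z$ kept fixed and the termwise maximum $\nu$ as centring, so that one computation covers every $\theta$. No result from these papers is assumed below.

\section{Properties of record-biased trees}\label{sec:properties}

\subsection{Records and the rightmost path}

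Let $\sigma$ have law $w_{n,\theta}$. Let $X_a$ be the indicator that the value $a$ is a record, and write $X=(X_1,\ldots,X_n)$. For an interval $I\subset[n]$, let $\sigma_I$ be the subword of $\sigma$ formed by the values in $I$.

\begin{lemma}\label{lem:records}
    The variables $X_1,\ldots,X_n$ are independent, with means $p_a=\theta/(\theta+n-a)$. Given $X$, if an interval $I\subset[n]$ contains no record, then $\sigma_I$ is a uniform ordering of $I$.
\end{lemma}

\begin{proof}
    Let $d_a$ count the values larger than $a$ that precede $a$. Inserting $n,n-1,\ldots,1$ in turn into a word shows that $\sigma\mapsto(d_a)$ is a bijection onto $\prod_a\{0,\ldots,n-a\}$. As $X_a=\one\{d_a=0\}$ and $w_{n,\theta}(\sigma)\propto\prod_{a<n}\theta^{X_a}$, the $d_a$ are independent and $\P(d_a=0)=p_a$.

    If $I$ contains no record, then the first value of $\sigma_I$ is preceded in $\sigma$ by a value larger than all of $I$. Rearranging the values of $I$ among their positions therefore creates no record in $I$, and it has no effect on the records outside $I$. Such rearrangements preserve $X$ and $w_{n,\theta}$, which proves the second claim.
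\end{proof}

Note that $p_1+\cdots+p_n=\mu$ and that, for every $s>0$,
\begin{align}
    \E\big[s^{X_a}\big]=1+(s-1)p_a\leq e^{(s-1)p_a}\,.\label{eq:bernoulli}
\end{align}
Since $R(T_{n,\theta})=X_1+\cdots+X_n$, taking $s=1-\epsilon$ gives the usual Chernoff bound
\begin{align}
    \P\Big(R(T_{n,\theta})\leq(1-\epsilon)\mu\Big)\leq e^{-\epsilon^2\mu/2}\qquad(0<\epsilon<1)\,.\label{eq:lowerTail}
\end{align}

\begin{lemma}\label{lem:nu}
    If $\theta\leq c$, then $\nu=\ell_n$. If $\theta\geq c$, then $\mu\leq\nu\leq\mu+2c^2$. Moreover, uniformly in $n$ and $\theta$,
    \begin{align*}
        \nu=\max\big\{c\log n,\,\theta\log(1+n/\theta)\big\}+O(1)\,.
    \end{align*}
\end{lemma}

\begin{proof}
    The first two claims hold because $\frac{\theta}{\theta+i}$ is non-decreasing in $\theta$ and $0\leq\frac{c}{1+i}-\frac{c}{c+i}\leq\frac{c^2}{(1+i)^2}$. As $\nu\geq\max\{\ell_n,\mu\}$, they give $\nu=\max\{\ell_n,\mu\}+O(1)$. Comparing sums with integrals, $0\leq\ell_n-c\log n\leq c$ and $0\leq\mu-\theta\log(1+n/\theta)\leq1$.
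\end{proof}

\subsection{A symmetry of the uniform case}

Call a function on trees \textit{symmetric} if it is unchanged when the two subtrees of any node are exchanged. The functions $h$, $Z$ and $g$ are symmetric.

\begin{lemma}\label{lem:symmetry}
    Let $m\geq0$ and $T=T_{m,1}$, where $T_{0,1}$ is empty. For every symmetric $F$,
    \begin{align}
        \E\big[Z(T)F(T)\big]=\E\big[c^{R(T)}F(T)\big]\,.\label{eq:bias}
    \end{align}
    Moreover, $e^{-16}z^{\ell_m}\leq\E[Z(T)]\leq z^{\ell_m}$.
\end{lemma}

\begin{proof}
    The label of the root is uniform, and given this label, the smaller and the larger values come in independent uniform orders. By induction, a tree $t$ of size $m$ has probability $\prod_{u\in t}|t(u)|^{-1}$, where $t(u)$ is the subtree rooted at $u$. This is a symmetric function of $t$. Any node $v$ of depth $k$ can be moved to $\rChild^k$ by exchanges at its ancestors, so
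    \begin{align*}
        \E\big[F(T)\one\{v\in\partial T\}\big]=\E\big[F(T)\one\{\rChild^k\in\partial T\}\big]=\E\big[F(T)\one\{R(T)=k\}\big]\,.
    \end{align*}
    Multiply by $z^k$, and sum over the $2^k$ nodes of depth $k$ and over $k$, to obtain \eqref{eq:bias}.

    With $F=1$, Lemma~\ref{lem:records} gives $\E[Z(T)]=\prod_{i=1}^m\big(1+\frac{c-1}{i}\big)$, while $z^c=e^{c-1}$ gives $z^{\ell_m}=\prod_{i=1}^me^{(c-1)/i}$. The two bounds follow from $e^{x-x^2/2}\leq1+x\leq e^x$ for $x\geq0$.
\end{proof}

\subsection{Summing over the left subtrees}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
    Let $T=\bst{\sigma}$ and $R=R(T)$. Let $a_1<\cdots<a_R=n$ be the records, and put $a_0=0$. For $0\leq j<R$, the left subtree of the record $a_{j+1}$ is rooted at depth $j+1$. It is a copy of $L_j=\bst{\sigma_I}$, where $I$ is the interval of values strictly between $a_j$ and $a_{j+1}$. Since $Z(L_{R-1})\geq1$,
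    \begin{align*}
        Z(T)=z^R+\sum_{0\leq j<R}z^{j+1}Z(L_j)\leq2\sum_{0\leq j<R}z^{j+1}Z(L_j)\,.
    \end{align*}
    As $|L_j|\leq n-a_j$, Lemmas~\ref{lem:records} and~\ref{lem:symmetry} give $\E[Z(L_j)\mid X]\leq z^{\ell_{n-a_j}}$. Write $s=z^\alpha$, so that $0\leq\alpha<1$ and $s^{g(T)}=Z(T)^\alpha$. The map $x\mapsto x^\alpha$ is concave and subadditive, hence
    \begin{align}
        \E\big[s^{g(T)}\,\big|\,X\big]\leq\E\big[Z(T)\,\big|\,X\big]^\alpha\leq2\sum_{0\leq j<R}s^{j+1+\ell_{n-a_j}}\,.\label{eq:conditional}
    \end{align}

    Now index this sum by the value $a=a_j$, setting $X_0=p_0=1$. We have $j\leq1+X_1+\cdots+X_{a-1}$, with empty sums equal to $0$. By independence, \eqref{eq:bernoulli}, and $s\leq e^{s-1}$,
    \begin{align*}
        \E\big[s^{g(T)}\big]&\leq2s^2\sum_{0\leq a<n}\E\Big[X_a\,s^{X_1+\cdots+X_{a-1}}\Big]s^{\ell_{n-a}}\\
        &\leq8\sum_{0\leq a<n}p_a\exp\Big((s-1)\big(p_1+\cdots+p_{a-1}+\ell_{n-a}\big)\Big)\,.
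    \end{align*}
    In the exponent,
    \begin{align*}
        p_1+\cdots+p_{a-1}+\ell_{n-a}=\sum_{n-a<i<n}\frac{\theta}{\theta+i}+\sum_{0\leq i<n-a}\frac{c}{1+i}\leq\nu\,.
    \end{align*}
    Finally, $\sum_{0\leq a<n}p_a=\mu\leq\nu$, because $p_0=p_n=1$.
\end{proof}

\section{The height of record-biased trees}\label{sec:height}

\subsection{Upper bound on the height}

Let $0<\epsilon<1$. Markov's inequality and Proposition~\ref{prop:key} with $s=1+\epsilon$ give
\begin{align}
    \P\Big(g(T_{n,\theta})\geq(1+\epsilon)\nu\Big)\leq8\nu\left(\frac{e^\epsilon}{(1+\epsilon)^{1+\epsilon}}\right)^\nu\leq8\nu\,e^{-\epsilon^2\nu/3}\,.\label{eq:upperTail}
\end{align}
By \eqref{eq:sandwich}, the same bound holds for $h(T_{n,\theta})$. Since $\nu\geq\ell_n$, it tends to $0$ as $n\to\infty$, uniformly in $\theta$.

\subsection{Lower bound on the height}

We first show that a uniform tree is tall with a probability that is not too small. A reader willing to quote Devroye's theorem, as is done in~\cite{Corsini}, can skip this proof.

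\begin{lemma}\label{lem:uniform}
    Let $0<\epsilon<1$. For all large $m$, we have $\P\big(h(T_{m,1})\geq(1-\epsilon)\ell_m\big)\geq m^{-4\epsilon}$.
\end{lemma}

\begin{proof}
    Let $A$ be the set of trees with $h\geq(1-\epsilon)\ell_m$ and $g\leq(1+\epsilon)\ell_m$. By Lemma~\ref{lem:nu}, $\nu(m,c)=\ell_m=\mu(m,c)+O(1)$. Hence \eqref{eq:sandwich}, \eqref{eq:lowerTail} and \eqref{eq:upperTail} show that $\P(T_{m,c}\in A)\to1$. Let $T=T_{m,1}$. The indicator of $A$ is symmetric, and $Z\leq z^{(1+\epsilon)\ell_m}$ on $A$. So the definition of $w_{m,c}$ and Lemma~\ref{lem:symmetry} give
    \begin{align*}
        \P(T_{m,c}\in A)=\frac{\E\big[c^{R(T)}\one\{T\in A\}\big]}{\E\big[c^{R(T)}\big]}=\frac{\E\big[Z(T)\one\{T\in A\}\big]}{\E\big[Z(T)\big]}\leq e^{16}z^{\epsilon\ell_m}\,\P(T\in A)\,.
    \end{align*}
    The lemma follows, since $z^{\ell_m}\leq(em)^{c-1}$ and $c-1<4$.
\end{proof}

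To use many such trees at once, note that for every non-empty interval $I\subset[n]$,
\begin{align}
    h\big(\bst{\sigma}\big)\geq h\big(\bst{\sigma_I}\big)\,.\label{eq:interval}
\end{align}
Indeed, consider the values between $a$ and $b$, inclusive. The first of them to appear in $\sigma$ is an ancestor of all the others, and it sends $a$ and $b$ to different sides unless it is one of them. Thus $a$ is an ancestor of $b$ exactly when $a$ appears first. For $a,b\in I$ this condition is the same in $\sigma$ and in $\sigma_I$, which proves \eqref{eq:interval}.

\begin{prop}\label{prop:lower}
    For every sequence $(\theta_n)$ in $[0,\infty)$ and every $0<\epsilon<1/7$,
    \begin{align*}
        \P\Big(h(T_{n,\theta_n})\geq(1-7\epsilon)\,\nu(n,\theta_n)\Big)\longrightarrow1\,.
    \end{align*}
\end{prop}

\begin{proof}
    Along the indices with $\theta_n\geq c$ we have $\nu=\mu+O(1)$, so the claim follows from \eqref{eq:sandwich} and \eqref{eq:lowerTail}. We may therefore assume that $\theta_n<c$, in which case $\nu=\ell_n$.

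    Let $m=\lfloor n^{1-6\epsilon}\rfloor$ and $k=\lfloor n^{5\epsilon}\rfloor$. By Lemma~\ref{lem:records}, the interval $[km]$ contains a record with probability at most $ckm/(n-km)\to0$. Given that it contains none, its values come in uniform order. Cutting it into $k$ intervals $I$ of length $m$ then yields $k$ independent copies $\bst{\sigma_I}$ of $T_{m,1}$. By Lemma~\ref{lem:uniform}, for large $n$, the probability that all of them have height less than $(1-\epsilon)\ell_m$ is at most
    \begin{align*}
        \big(1-m^{-4\epsilon}\big)^k\leq\exp\big(-kn^{-4\epsilon}\big)\longrightarrow0\,.
    \end{align*}
    Since $(1-\epsilon)\ell_m/\ell_n\to(1-\epsilon)(1-6\epsilon)>1-7\epsilon$, we conclude by \eqref{eq:interval}.
\end{proof}

\subsection{Convergence of the height}

In both proofs, $T=T_{n,\theta_n}$, $\mu=\mu(n,\theta_n)$ and $\nu=\nu(n,\theta_n)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
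    By \eqref{eq:upperTail} and Proposition~\ref{prop:lower}, $h(T)/\nu\to1$ in probability. As $\nu\geq1$, Jensen's inequality and Proposition~\ref{prop:key} with $s=2$ give
    \begin{align*}
        \E\big[2^{h(T)/\nu}\big]\leq\E\big[2^{g(T)}\big]^{1/\nu}\leq e\,(8\nu)^{1/\nu}=O(1)\,.
    \end{align*}
    Every moment of $h(T)/\nu$ is thus bounded, so the convergence holds in every $L^p$. By Lemma~\ref{lem:nu}, the ratio of $\nu$ to the denominator in the theorem tends to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
    We may take $\epsilon<1$. For large $n$ we have $\theta_n\geq c$, so $\nu=\mu+O(1)$. Applying \eqref{eq:lowerTail} and \eqref{eq:upperTail} with $\epsilon/2$, and using \eqref{eq:sandwich}, we get for large $n$
    \begin{align*}
        \P\Big(\big|h(T)-\mu\big|>\epsilon\mu\Big)\leq e^{-\epsilon^2\mu/8}+8\nu\,e^{-\epsilon^2\nu/12}=O\big(e^{-\epsilon^2\mu/13}\big)\,.
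    \end{align*}
    For each fixed $K>0$, eventually $\mu\geq\mu(n,K)\sim K\log n$. The right-hand side is therefore $O(n^{-\lambda})$ for every $\lambda$.
\end{proof}

\section{Further remarks and open questions}

Corsini~\cite[Section~4]{Corsini} suggests that the height obeys a central limit theorem when $\theta>c^*$. Although this is not needed above, it follows quickly from \eqref{eq:conditional}.

\begin{prop}
    For fixed $\theta>c^*$, the sequence $h(T_{n,\theta})-R(T_{n,\theta})$ is tight, and $\big(h(T_{n,\theta})-\theta\log n\big)/\sqrt{\theta\log n}$ converges in law to a standard normal variable.
\end{prop}

\begin{proof}
    Let $T=T_{n,\theta}$, and choose $s\in(1,2]$ so close to $1$ that $\delta=\theta(1-1/s)-c\log s>0$. Divide \eqref{eq:conditional} by $s^R$ and note that $R-j=X_{a+1}+\cdots+X_n$ for $a=a_j$. Using \eqref{eq:bernoulli} at $1/s$,
    \begin{align*}
        \E\big[s^{g(T)-R(T)}\big]\leq2s\sum_{0\leq a<n}p_a\,s^{\ell_{n-a}}e^{-(1-1/s)\mu(n-a,\theta)}=O\bigg(\sum_{0\leq a<n}\frac{p_a}{(n-a)^{\delta}}\bigg)\,.
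    \end{align*}
    This is bounded, because $p_a\leq\theta/(n-a)$ for $1\leq a<n$. Tightness now follows from \eqref{eq:sandwich}. Finally, $R(T)$ is a sum of independent indicators with mean and variance $\theta\log n+O(1)$, so Lindeberg's central limit theorem applies.
\end{proof}

Our estimates do not identify the fluctuations for $\theta\leq c^*$. In particular, they do not address the other two second-order questions of~\cite{Corsini}: whether the variance stays bounded when $\theta<c^*$, and what happens when $\theta_n\to c^*$.

\end{document}
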